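# On the Multi-Instanton Singularities of the Euler-Heisenberg Lagrangian at All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading $n$-instanton Borel singularity of the irreducible $l$-loop Euler-Heisenberg Lagrangian of four-dimensional spinor QED, for every $l\ge3$ and every $n\ge l-1$. All irreducible diagrams are included, with on-shell renormalization. The singularity has order $2l-3$, and its coefficient is a binomial coefficient times a moment of the Bessel function $J_1$. The prefactor of the $n$-th Schwinger exponential therefore grows as $(m^2/eE)^{2l-4}$ in a weak field. This term comes from the ring diagram, and every other diagram is smaller by a power of the field. The exponentiation proposed by Lebedev and Ritus for the higher Schwinger exponentials thus fails from three loops on.

## I. Introduction

The one-loop QED effective Lagrangian in a constant field is the Laplace transform of a meromorphic function, whose poles give Schwinger's series for vacuum decay [1]. Ritus computed the two-loop correction [2], and Lebedev and Ritus found the leading weak-field terms of its imaginary part [3]. Building on [4], Dunne and Harris [5] explored the two-loop Borel plane numerically, using fifty weak-field coefficients. They found branch points, fitted the exponent $3/2$ at the two-instanton singularity, and asked how such information could be reached at higher loops. There is a similar study of scalar QED [6], and there are three-loop calculations in $1+1$ dimensions [7]. To our knowledge, no multi-instanton singularity of the irreducible four-dimensional Lagrangian in a magnetic or electric field has been determined beyond two loops.

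We consider $N_f$ fermions of equal mass and charge, with $N_f=1$ for ordinary QED. As in [5], we omit the one-particle reducible diagrams of [8] and write

$$
\mathcal L\sim\sum_{l\ge1}\Big(\frac\alpha\pi\Big)^l\mathcal L^{(l)},\qquad
\mathcal L^{(l)}=\frac{\pi B^2}{2}F_l(\mu),\qquad
F_l(\mu)=\int_0^\infty dt\,e^{-\pi\mu t}\,\mathcal B^{(l)}(t), \tag{1}
$$

where $\mu=m^2/eB$. We take (1) as the definition of the Borel transform $\mathcal B^{(l)}$.

An electric field corresponds to $\mu=i/\beta$, with $\beta=eE/m^2$. The singularities at $t=-in$ then generate the trans-series

$$
{\rm Im}\,\mathcal L^{(l)}\sim\frac{\pi E^2}{2}\sum_{n\ge1}\mathcal K_n^{(l)}(\beta)\,e^{-n\pi/\beta}. \tag{2}
$$

The prefactors are read off on the first sheet, as in [5], which corresponds to lateral Borel summation. As $\varepsilon\to0^+$ the dictionary is

$$
\mathcal B^{(l)}(\varepsilon-in)\simeq\frac{i^r\,\Gamma(r+1)}{(\pi\varepsilon)^{r+1}}
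\quad\longleftrightarrow\quad \mathcal K^{(l)}_n\simeq\beta^{-r}. \tag{3}
$$

The known cases are [1,3]

$$
\mathcal K_n^{(1)}=\frac{N_f}{\pi^2n^2},\qquad 
\mathcal K_n^{(2)}=N_f\Big(-\frac{c_n}{\sqrt\beta}+1+\dots\Big),
$$

with $c_1=0$ and $c_n>0$ for $n\ge2$. Lebedev and Ritus proposed that higher loops exponentiate this correction [2,3]:

$$
\frac1{n^2}+\alpha\pi\Big(1-\frac{c_n}{\sqrt\beta}\Big)\ \longrightarrow\ \frac1{n^2}\exp\Big[\alpha\pi n^2\Big(1-\frac{c_n}{\sqrt\beta}\Big)\Big]. \tag{4}
$$

For $n=1$ this is the factor $e^{\alpha\pi}$ of [9]. For $n\ge2$ it predicts Borel singularities of order $(l+1)/2$. A recent review lists the conjecture as open [10].

**Main result.** Let $l\ge3$, put $p=l-1$, and define

$$
A_l=\frac{N_f^{\,p}(4\pi)^{p-1}}{p(p-1)}\,I_p,\qquad I_p=\int_0^\infty dx\,x^{3-2p}J_1(x)^{2p}>0. \tag{5}
$$

Then $\mathcal B^{(l)}$ is analytic for ${\rm Re}\,t>0$, and there is a $\delta>0$ such that for each integer $n\ge1$

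$$
\boxed{\ \mathcal B^{(l)}(\varepsilon-in)=\frac{(2l-4)!}{(\pi\varepsilon)^{2l-3}}\left[i^{\,l}A_l\binom{n-1}{l-2}+O(\varepsilon^\delta)\right].\ } \tag{6}
$$

By (3), this gives

$$
\mathcal K_n^{(l)}(\beta)\simeq(-i)^lA_l\binom{n-1}{l-2}\beta^{4-2l},\qquad n\ge l-1. \tag{7}
$$

Since $2l-3>(l+1)/2$, the result contradicts (4) at every loop order $l\ge3$.

The mechanism is photon exchange between separate worldline instantons. The closest earlier idea is the cluster expansion of Gould and Rajantie [11]. They describe the instantons as a gas of dipoles and estimate the size of the corrections, but evaluate only the exponent of the leading term.

Our method is to study $F_l$ on the line $\mu=-X+iy$, with $y>0$ fixed and $X\to\infty$. There the instanton factor $e^{i\pi\mu}$ has constant modulus, so the instanton terms appear as oscillations, as in the de Haas-van Alphen effect. They can then be isolated by power counting.

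Section II computes the one-loop input. Section III bounds all diagrams and derives (6). The supporting estimates are in the Appendices.

## II. The One-loop Polarization Tensor

### A. Exact Results at One-Loop Order

We work in Euclidean space and Feynman gauge. We call the plane of the cyclotron motion the *field plane*, and its complement the *free plane*. A photon has momentum $k=(\kappa,K)$ in these two planes. The free-plane momentum of a fermion is $P$.

Let $\Omega$ be the set of $\mu$ at distance at least $y$ from $(-\infty,0]$. By complex conjugation it suffices to take ${\rm Im}\,\mu\ge0$. We use units $|m|=1$ and define

$$
h=eB=\frac1{|\mu|},\qquad q=e^{i\pi\mu},\qquad \nu=\frac q{1-q}. \tag{8}
$$

On the line $\mu=-X+iy$ we have $m^2=-1+O(h)$. The notation $U\lesssim V$ means $|U|\le C_\eta h^{-\eta}V$ for every $\eta>0$, so it absorbs logarithms. Constants may depend on $y$, $l$, $\alpha$ and $N_f$.

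Multiplying all free-plane loop momenta by $\lambda>0$ is a change of variables. For ${\rm Im}\,m^2>0$ no denominator vanishes when $0\le\arg\lambda\le\pi/8$, so by analyticity we may take

$$\lambda^2=\omega\equiv e^{i\pi/4}.$$

Thus $k^2=\kappa^2+\omega K^2$, whose modulus is comparable to $|k|^2\equiv\kappa^2+K^2$. The measure is $d^4k=\omega\,d^2\kappa\,d^2K$.

The renormalized one-loop polarization tensor is [12]

$$
\Pi(k)=\frac{\alpha N_f}{2\pi}\int_0^1\!dv\int_0^\infty\! du\,e^{-\mu u}\Big\{e^{-\varphi}\big[f_0T+(f_1-f_0)T^K+(f_2-f_0)T^\kappa\big]-\frac{1-v^2}{u}T\Big\}. \tag{9}
$$

Here $T_{ab}=k^2\delta_{ab}-k_ak_b$, and $T^K,T^\kappa$ are the corresponding tensors in the two planes. The functions are

$$
f_0=\frac{\cosh vu-v\coth u\,\sinh vu}{\sinh u},\qquad f_1=(1-v^2)\coth u,\qquad f_2=\frac{2(\cosh u-\cosh vu)}{\sinh^3u},
$$

$$
h\varphi=\omega K^2\,\frac{u(1-v^2)}4+\kappa^2\,\frac{\cosh u-\cosh vu}{2\sinh u}.
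$$

### B. Instanton Terms at Low Momentum

Take $\mu=-X+iy$ and $|k|\le h^{2/3}$. The continuation of (9) to this $\mu$ is obtained by bending the $u$ contour downward, to the right of the imaginary axis.

Now move the contour to the ray $\arg u=-3\pi/4$. On this ray $e^{-\mu u}$ decays rapidly, and the integral is $O(|k|^2)$. The deformation also leaves a clockwise circle around each essential singularity $u=-i\pi n$, $n\ge1$.

On the $n$-th circle put

$$
u=-i\pi n+h\zeta,\qquad s=\Big|\sin\frac{\pi n(1-v)}2\Big|,\qquad b=\frac{|\kappa|s}{h},\qquad |\zeta|=1+b .
$$

Since $\cosh u-\cosh vu=2(-1)^ns^2+O(h\zeta)$, we have

$$
e^{-\mu u-\varphi}=q^n\exp\Big[\zeta-\frac{b^2}\zeta+O(nh^{1/3})\Big],\qquad
\kappa^2f_2\,du=\Big[\frac{4b^2}{\zeta^3}+O\Big(\frac{|k|^2}{h|\zeta|^2}\Big)\Big]d\zeta .
$$

The terms with $f_0$ and $f_1$ obey the last error bound as well. The radius is chosen so that $|{\rm Re}(\zeta-b^2/\zeta)|\le2$, and hence the exponential does not amplify the errors. Their sum over $n$ converges because $|q|=e^{-\pi y}<1$.

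The main term follows from the generating function of the Bessel functions and Neumann's integral [13]:

$$
\mathop{\rm Res}_{\zeta=0}\frac{b^2}{\zeta^3}e^{\zeta-b^2/\zeta}=J_2(2b),\qquad \int_0^1dv\,J_2(2xs)=J_1(x)^2 .
$$

The second integral is independent of $n$. Summing $q^n$ gives

$$
\Pi(k)=-4i\alpha N_f\,\nu\,J_1^2\Big(\frac{|\kappa|}h\Big)\frac{T^\kappa}{\kappa^2}+O\Big(\frac{h^{1/3}|k|^2}{|k|^2+h^2}\Big),\qquad |k|\le h^{2/3}. \tag{10}
$$

The tensor $T^\kappa/\kappa^2$ is a projector of rank one.

As a check, the pole terms of the one-loop Lagrangian sum to $-iN_fh^2{\rm Li}_2(q)/4\pi^3$. Applying $-\partial_B^2$ gives $-i\alpha N_f\nu/h^2$ at leading order. This agrees with the coefficient of $T^\kappa$ in (10) at $\kappa\to0$.

## III. The Higher-loop Euler-Heisenberg Effective Lagrangian

Let $L_{p,j}$ be the sum of the renormalized irreducible vacuum graphs with $p\ge2$ photon lines and $j$ closed fermion loops. A counterterm is counted as the subgraph that it renormalizes. By (1),

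$$
\sum_jL_{p,j}=\Big(\frac\alpha\pi\Big)^p\frac{h^2}{8\pi}F_l . \tag{11}
$$

Removing one photon never disconnects such a graph. Therefore $j\le p$, with equality only for the ring of $p$ polarization tensors.

### A. Hard and Soft Lines

We separate the ultraviolet region in the Wilsonian manner [14]. Write $\hat D=\gamma\cdot D$ and $H=-\hat D^2$, and split the propagators as

$$
\frac1{\hat D+m}=(m-\hat D)\int_0^1ds\,e^{-s(H+m^2)}+S,\qquad S=(m-\hat D)\frac{e^{-(H+m^2)}}{H+m^2},
$$

$$
\frac1{k^2}=\int_0^1ds\,e^{-sk^2}+\frac{e^{-k^2}}{k^2}. \tag{12}
$$

The first term of each propagator is *hard* and the second is *soft*. A *cluster* is a connected component left after all soft lines are deleted. A *block* is a connected component left after only the soft photons are deleted. All ultraviolet divergences and counterterms lie inside clusters.

Appendices A and B show that $L_{p,j}$ is bounded, in the sense of $\lesssim$, by a finite sum of positive momentum integrals. There is one for each graph and each labelling of its lines as hard or soft, built by these rules:

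1. Each soft photon gives $e^{-c|k|^2}/(|k|^2+h^2)$, for some $c>0$.
2. Each soft fermion line gives $e^{-cP^2}/w$, where $w=h+P^2$.
3. On each fermion loop we may *mark* any one soft line and omit its factor $1/w$.
4. Free-plane momentum is conserved at each cluster. The field-plane momentum of the photons is conserved at each block.

### B. Power Counting

We now prove

$$
L_{p,j}\lesssim h^{4-p-j}\quad(j\ge2),\qquad L_{p,1}\lesssim h^{2-p}. \tag{13}
$$

*Photon factors.* Let $g$ be the number of blocks. Each contains a fermion loop, so $g\le j$.

Suppose $g\ge2$. The graph of blocks has no bridge, so it contains a cycle of $r\ge2$ soft photons. Extend this cycle to a connected spanning subgraph with $g$ lines, and bound each of the $g-r$ added propagators by $h^{-2}$.

For the factors $d_i=(|k_i|^2+h^2)^{-1}$ on the cycle, use $\prod_i d_i\le\sum_i d_i^{\,r}$. In the $i$-th term call line $i$ the *cut photon*, and integrate its momentum last. That integral is $\lesssim h^{4-2r}$.

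The soft photons outside the spanning subgraph have independent field-plane momenta. Each gives

$$\int d^2\kappa\,\frac{e^{-c\kappa^2}}{\kappa^2+h^2}\lesssim1 .$$

The photons therefore contribute $h^{4-2g}$ in total. If $g=1$, all soft photons are of this last kind and contribute $\lesssim1$. We then choose the cut photon arbitrarily.

*Fermion factors.* Delete all fermion lines of the original graph, and divide the cut photon into two halves. This leaves $p+1$ pieces. We claim that one line can be restored on each fermion loop so that only $p+1-j$ pieces remain.

Join the fermion loops by a spanning tree of photons that avoids the cut photon. Root the tree at a loop on which one half of the cut photon ends. Call that half the *parent* of the root. The parent of any other loop is the tree photon leading toward the root.

On each loop, restore a fermion line that starts at its parent. Every loop has at least two vertices. The restored line therefore ends either on the parent of a deeper loop or on a piece that is not a parent. Each piece emits at most one restored line, and depth increases along any directed path through parents. So the $j$ restored lines form a forest, which proves the claim.

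Mark the restored lines that are soft, and restore all hard lines too. At most $p+1-j$ pieces remain, and at most $p-j$ unmarked soft fermion lines are needed to connect them. Bound the factors $1/w$ of these lines by $1/h$.

The other unmarked soft fermion lines carry independent free-plane momenta, even at fixed momentum of the cut photon. Each gives $\int d^2P\,e^{-cP^2}/w\lesssim1$. All remaining integrations are Gaussian.

Altogether, a labelled graph is

$$
\lesssim h^{4-2g-(p-j)}\quad(g\ge2),\qquad \lesssim h^{-(p-j)}\quad(g=1). \tag{14}
$$

Since $g\le j$, the first bound in (13) follows.

For $j=1$ there is one block and no photon needs to be cut. Start from $p$ pieces and restore one fermion line that joins two different photons. Then only $p-2$ factors $1/h$ are needed, which gives the second bound.

These estimates hold throughout $\Omega$. In particular, $F_l$ is analytic and polynomially bounded there.

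### C. The Ring Diagram

Ring graphs in which all photons are hard have $g=1$ and are $\lesssim1$ by (14). They include the mass counterterm graphs. The remaining ring graphs sum to

$$
R_p=\frac{(-1)^p}{2p}\int\frac{d^4k}{(2\pi)^4}\Big[1-(1-e^{-k^2})^p\Big]\,{\rm tr}\Big(\frac{\Pi(k)}{k^2}\Big)^p. \tag{15}
$$

By the estimates of Appendix A, with one line marked, $\Pi(k)\lesssim(1+|k|)^C$. The region $|k|>h^{2/3}$ is therefore $\lesssim h^{2(4-2p)/3}$.

For $\mu=-X+iy$ and $|k|\le h^{2/3}$ we insert (10). Its main term is $O(|k|^2/(|k|^2+h^2))$, so the resulting error in (15) is $\lesssim h^{4-2p+1/3}$. Within the same error we may replace the square bracket by 1 and extend the main term to all $k$, using $J_1^2(x)\le C/x$. With

$$
\int\frac{\omega\,d^2K}{(\kappa^2+\omega K^2)^p}=\frac{\pi}{p-1}\,|\kappa|^{2-2p},
$$

we obtain, for every $p\ge2$,

$$
R_p\big|_{|k|\le h^{2/3}}-\frac{(4i\alpha N_f\nu)^p\,I_p}{16\pi^2p(p-1)}\,h^{4-2p}\ \lesssim\ h^{4-2p+1/3}. \tag{16}
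$$

Now let $p\ge3$. The other parts of the ring lie within the error in (16). By (13), all graphs with $j<p$ are $\lesssim h^{5-2p}$. Equation (11) then gives, for any $\delta<1/3$,

$$
F_l(\mu)=2i^{\,p}A_l\,\mu^{2p-2}\Big(\frac q{1-q}\Big)^p+O\big(|\mu|^{2p-2-\delta}\big),\qquad l\ge4. \tag{17}
$$

This describes the Lagrangian itself and involves no summation convention. It is uniform for $y$ in compact subsets of $(0,\infty)$, so Cauchy's estimate allows us to differentiate:

$$
F_l'(\mu)=2i^{\,p}A_l\,\mu^{2p-2}\sum_{n\ge p}i\pi n\binom{n-1}{p-1}q^n+O\big(|\mu|^{2p-2-\delta}\big). \tag{18}
$$

At three loops the bound (13) on the quenched graphs is as large as the ring term. Appendix C sharpens it, using the on-shell mass condition, and proves (18) for $l=3$ with some $\delta>0$.

### D. Borel Analysis at Higher-Loop Order

Since $F_l$ is analytic and polynomially bounded on $\Omega$, the Laplace inversion contour can be folded onto $\partial\Omega$. An integration by parts gives

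$$
t\,\mathcal B^{(l)}(t)=-\frac1{2\pi i}\int_{\partial\Omega}d\mu\,e^{\pi\mu t}F_l'(\mu), \tag{19}
$$

with the contour running counterclockwise around the negative axis. This is analytic for ${\rm Re}\,t>0$.

Insert (18) on the upper edge, and its complex conjugate on the lower edge. At $t=\varepsilon-in$ the remainders contribute $O(\varepsilon^{1-2p+\delta})$. The $n$-th harmonic on the upper edge gives

$$
\int_{iy}^{-\infty+iy}d\mu\,\mu^{2p-2}e^{\pi\mu\varepsilon}=-\frac{(2p-2)!}{(\pi\varepsilon)^{2p-1}}+O(1).
$$

All other harmonics oscillate and stay bounded as $\varepsilon\to0$, and their sum converges geometrically. Dividing by $t\simeq-in$ proves (6).

The same calculation shows that $\mathcal B^{(l)}(\varepsilon-i\tau)=O(\varepsilon^{3-2l+\delta})$ at every non-integer $\tau>0$. Singularities of order $2l-3$ thus occur only at the instanton positions with $n\ge l-1$.

At three loops $I_2=1/\pi^2$ [13], so the coefficient is elementary:

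$$
\mathcal B^{(3)}(\varepsilon-in)\simeq-\frac{4iN_f^2(n-1)}{\pi^4\varepsilon^3},\qquad
\mathcal K_n^{(3)}\simeq\frac{2iN_f^2(n-1)}{\pi\beta^2},\qquad n\ge2. \tag{20}
$$

At four loops,

$$
\mathcal K_n^{(4)}\simeq\frac{4\pi^2N_f^3}{3}\,\frac{(n-1)(n-2)}{\beta^4}\int_0^\infty\frac{dx}{x^3}J_1(x)^6,\qquad n\ge3. \tag{21}
$$

In these two cases (4) predicts $\beta^{-1}$ and $\beta^{-3/2}$.

For odd $l$ the coefficient in (7) is imaginary. This is compatible with the reality of (2), because the lateral sums of the lower instanton sectors can themselves be complex. For even $l$ the coefficient is real, like that of Schwinger's term.

## IV. Conclusions

We have found the exact order and coefficient of all but the first $l-2$ instanton singularities at every loop order $l\ge3$. The orders $1$ and $3/2$ at one and two loops are followed by $3,5,7,\dots$.

The result has a simple interpretation. A circular instanton of radius $m/eE$ and winding number $n_i$ has density proportional to $(eE)^2e^{-n_i\pi/\beta}/n_i^2$, and it carries $n_i$ units of current. In the ring each instanton couples to two photons, which cancels the factor $1/n_i^2$. The binomial in (7) counts the ways of writing $n=n_1+\dots+n_{l-1}$. Each relative position ranges over a volume of order $(m/eE)^4$, which together with the density supplies a factor $\beta^{-2}$. A mass shift for a single group of tunnelling charges, which underlies (4), does not contain these configurations.

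For $n<l-1$, equation (6) is only an upper bound. In particular, it does not decide the $e^{\alpha\pi}$ conjecture for the first exponential. The leading terms in these lower sectors, and the corrections to (7), would require a finer version of the power counting.

## Appendix A: Soft Propagators and Clusters

**Soft propagators.** The field-plane Hilbert space is a tensor product of two factors. The kinetic momenta $\pi_i=-iD_i$ act on the first, and the guiding centres $x_i\pm\epsilon_{ij}\pi_j/h$ act on the second. At fixed $P$, the operator $S$ acts only on the first factor and on spin.

We use three norms:

- $\|S\|$ is the operator norm.
- $\|S\|_1=(h/2\pi)\,{\rm tr}|S|$ is the trace norm per unit area.
- $\|S\|_{L^4}$ is the $L^4$ norm of the kernel, as a function of the field-plane separation $z$.

The eigenvalues of $H+m^2$ are $E_N=2hN+\omega P^2+m^2$, with $N\ge0$ and multiplicity at most four. They satisfy

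$$|E_N|\ge c\,(|{\rm Re}\,E_N|+w).$$

For ${\rm Re}\,m^2<0$ this follows from ${\rm Im}\,E_N\ge yh+P^2/\sqrt2$. For ${\rm Re}\,m^2\ge0$ it holds because all three terms lie in the first quadrant. Summing over $N$ gives

$$
\|S\|\lesssim \frac{e^{-cP^2}}w,\qquad \|S\|_1\lesssim e^{-cP^2},\qquad \|S\|_{L^4}\lesssim e^{-cP^2}. \tag{A1}
$$

For the last estimate we use Markett's bound [15] on the orthonormal Laguerre functions of fixed index $a\ge0$:

$$\|\ell_N^a\|_{L^4(0,\infty)}\le C_a\Big[\frac{\ln(N+2)}{N+1}\Big]^{1/4}.$$

A Landau projector has a kernel of modulus $(h/2\pi)|\ell_N^0(hz^2/2)|$. A covariant derivative replaces $\ell^0_N$ by $\ell^1_N$ or $\ell^1_{N-1}$ and supplies a factor $O(\sqrt{h(N+1)})$. Level $N$ therefore contributes

$$\lesssim h\,[h(N+1)]^{-1/4}\,e^{-hN-cP^2}/|E_N| .$$

When $w$ is small, $E_N$ can be small only near $2hN=1$, so the sum is at most logarithmic.

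Polynomials in $\pi_i$ and $P$ do not affect (A1). The derivative $S'=\partial_\mu S=h\,\partial_{m^2}S$ obeys the same bounds with an extra factor $h/w$.

**Clusters.** We use the standard renormalization theorem [16]: after its ultraviolet subtractions, a Euclidean Feynman amplitude is a distribution of finite order in its vertex positions. Dimensional renormalization preserves the Ward identities.

The heat kernel in a constant field is a Schwinger phase, times the free heat kernel, times a factor that is smooth in the proper time, the separation and $h$. The phases along a fermion line combine into the phase between its ends and a smooth factor $e^{ih\cdot{\rm area}}$. A cluster is thus an ordinary Feynman amplitude with smooth insertions, and all its proper times are at most 1.

It follows that a renormalized cluster is a product of Schwinger phases, one for each open fermion line, and a translation-invariant, rapidly decreasing distribution. This distribution is smooth in $h$ down to $h=0$, and analytic in $m$ and $\lambda$. The finite counterterms that impose the on-shell conditions have the same properties.

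Such a distribution is a finite sum of derivatives of functions with any prescribed finite smoothness and power decay. Move these derivatives onto the adjacent soft lines. There they become polynomials in $\pi_i$, $P$ and $k$, which the Gaussian factors absorb.

Next, Fourier transform in the midpoint of each open fermion line. The cluster becomes a superposition of the unitary operators $e^{i(a\cdot\pi+\xi\cdot x)}$, one on each open line. The weight, and as many of its derivatives as we need, decays as a high power of $a$ and $\xi$.

A closed fermion loop is now a trace of soft propagators separated by unitaries. The guiding-centre factor gives conservation of field-plane momentum and a phase. On the other factor we use

$$
\frac h{2\pi}\big|{\rm tr}(U_1S_1\cdots U_rS_r)\big|\le\|S_i\|_1\prod_{i'\ne i}\|S_{i'}\|,
$$

which holds for any $i$. Line $i$ is the marked line. Integrating the cluster weights gives rules 2–4 of Section III A.

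## Appendix B: Photons of Very Low Momentum

Use a smooth partition of unity to split each soft photon into parts supported on $|k|\ge h$ and $|k|\le2h$. The first part obeys rule 1 directly.

Cut all lines of the second kind. The graph separates into amplitudes $W(k_1,\dots,k_r)$ with $r\ge2$ photon legs and $\sum_i k_i=0$. In each $W$, sum over the orderings of the vertices around the fermion loops and over the labels of the fermion lines. Then $W$ is smooth and transverse in each index. Invariance of the background under $x\to-x$ also gives $W(-k)=(-1)^rW(k)$.

Differentiating the Ward identity shows that $W=0$ when any $k_i=0$. Let $k_r$ be the largest momentum, and regard the others as independent. Taylor's formula writes $W$ as $k_1\cdots k_{r-1}$ times an average of a derivative of order $r-1$. That derivative is odd, so it vanishes at the origin. Therefore

$$
|W|\le C\prod_{i=1}^r\frac{|k_i|}h\ \sup_{k=O(h)}h^r|\partial^rW| . \tag{B1}
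$$

Each momentum derivative costs at most $1/h$ in the estimates of Appendix A:

- For internal soft photons this holds because $|k|\ge h$.
- For soft fermions it holds because $w\ge h$.
- For the unitaries it holds because $x$ is the guiding centre plus a term of order $\pi_i/h$, and the guiding-centre phase is a quadratic form in the $\xi$'s divided by $h$.

Moreover, shifts of the momenta by $O(h)$ change $w$ and $|k|^2+h^2$ only by bounded factors. The supremum in (B1) thus obeys the same rules as $W$ itself.

Each cut line has two ends, so (B1) multiplies its propagator by $|k|^2/h^2$. The product is $O(h^{-2})$ on $|k|\le2h$. This establishes rule 1.

## Appendix C: The Three-Loop Estimate

We show that $\partial_\mu(L_{2,1}+L_{2,2})$ equals the derivative of the main term of (16), up to $O(h^\delta)$. A prime denotes $h\,\partial_{m^2}$, at fixed $h$ and with the split (12) fixed. Cauchy's estimate applied to (16) handles the region $|k|\le h^{2/3}$ of $R_2$. Four contributions remain. We suppress Gaussian factors.

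**1. The rest of $R_2$.** Terms of $\Pi'$ that contain a hard line are $\lesssim h(1+|k|)^C$. For the term with two soft lines, Plancherel's theorem and Hölder's inequality give

$$
\|\Pi'(\cdot,K)\|_{L^2(d^2\kappa)}\lesssim\int d^2P\,\|S'(P)\|_{L^4}\|S(P\pm K)\|_{L^4}\lesssim h .
$$

By the Cauchy-Schwarz inequality in $\kappa$, the region $|k|>h^{2/3}$ contributes

$$
\lesssim h\int\frac{d^2K}{(K^2+h^{4/3})^{3/2}}\lesssim h^{1/3}.
$$

**2. Graphs with independent fermion momenta.** All remaining graphs have a single block. For $j=1$ we do not need Appendix B. Direct integration over $\kappa$ gives a factor $1+|\ln|K||$ for each soft photon, and Hölder's inequality absorbs this into $\lesssim$.

If the derivative acts on a cluster, it supplies a factor $h$. The counting of Section III B then gives $\lesssim h$.

Otherwise mark the differentiated line, which now carries $h/w$. The graph is $\lesssim h$ whenever this line and the unmarked soft fermion lines have independent momenta. For $j=2$ this always holds: we may mark a line on the other loop, and any three of the four fermion momenta are independent. For $j=1$ it fails in only two cases:

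- the crossed graph with four soft fermion lines;
- the graph in which two self-energies are joined by two soft lines.

**3. The crossed graph.** Use the complete photon propagators $\Delta_K(z)$ in field-plane position space. By scaling, $\|\Delta_K\|_{L^r}=C_r|K|^{-2/r}$.

Fix the separations of the ends of the two photons, and apply Hölder's inequality in the remaining relative position. The integrand over free-plane momenta is bounded by

$$
\|\Delta_{K_1}\|_{L^1}\|\Delta_{K_2}\|_{L^1}\|S_1'\|_{L^4}\prod_{i=2}^4\|S_i\|_{L^4}\lesssim\frac{h}{w_1K_1^2K_2^2}.
$$

The momenta $P_1,K_1,K_2$ are independent, so the region $|K_1|,|K_2|>h^2$ gives $\lesssim h$. In the complementary region use Appendix A. The three unmarked lines cost at most $h^{-3}$, and the small disc has area $O(h^4)$. This is again $\lesssim h$.

**4. Two self-energies.** These graphs sum to a multiple of $\int d^2P\,(h/2\pi)\,{\rm tr}(S\Sigma S\Sigma)$, where $\Sigma$ is the complete renormalized one-loop mass operator. Norms of $\Sigma$ are understood up to polynomial weights in $\pi_i$ and $P$, which the adjacent factors $S$ absorb.

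An operator norm is at most the $L^1$ norm of the kernel. The part of $\Sigma$ with a soft internal fermion line is therefore bounded by

$$\int d^2P_1\,\|S(P_1)\|_{L^4}\,\|\Delta_{P-P_1}\|_{L^{4/3}} .$$

The part with a hard internal fermion line is bounded and analytic in $m$. Put $m_\rho^2=m^2+i\rho$, with $0\le\rho\ll1$. Then $\|\Sigma\|\lesssim1$, and

$$
\|\partial_{m^2}\Sigma(m_\rho)\|\lesssim\int\frac{d^2P_1}{(h+\rho+P_1^2)\,|P-P_1|^{3/2}}+1\lesssim(h+\rho)^{-3/4}.
$$

Consequently

$$
\|\Sigma'\|\lesssim h^{1/4},\qquad \|\Sigma(m)-\Sigma(m_\rho)\|\lesssim\rho^{1/4}. \tag{C1}
$$

Take $\rho=h^\gamma$, with $\gamma>0$ small. At mass $m_\rho$ we can compare $\Sigma$ with its vacuum value. Represent the internal soft line as a proper-time integral along $s=1-i\tau$. The integrand is damped by $e^{-\rho\tau}$, so the range $\tau>\rho^{-2}$ is smaller than any power of $h$.

In the remaining range, the Weyl symbol of the field-plane heat kernel, as a function of $\pi_i$, is

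$${\rm sech}(hs)\,\exp\big[\pm hs-\pi_i\pi_i\tanh(hs)/h\big],$$

where the sign refers to the spin. It differs from the free symbol by $O(h\rho^{-C})$ times a Gaussian, and so does any fixed number of its derivatives. Convolution with the photon propagator preserves this bound, up to polynomial weights. The hard part is smooth in $h$. Hence the symbol of $\Sigma(m_\rho)$ is the vacuum self-energy plus $O(h\rho^{-C})$.

The vacuum self-energy at four-momentum $Q$ has the form $i\hat Q\,a(Q^2)+m_\rho b(Q^2)$. The functions $a$ and $b$ are constants plus integrals over $x\in[0,1]$ of polynomials times $\ln(m_\rho^2+xQ^2)$. The on-shell condition is $a=b$ at $Q^2=-m_\rho^2$. The self-energy therefore equals $G(Q)(i\hat Q+m_\rho)$, where

$$
G=a+m_\rho(m_\rho-i\hat Q)\frac{b-a}{Q^2+m_\rho^2}=O(\ln\rho^{-1}).
$$

Each derivative of $G$ costs at most $\rho^{-1}$.

The Calderón-Vaillancourt theorem [17] bounds the norm of a Weyl-ordered operator by a finite sum $C\sum_rh^{r/2}\sup|\partial^rG|$. Thus $\|G(\pi)\|\lesssim1$ for small $\gamma$. Replacing the product of symbols by the product of operators costs $O(h\rho^{-C})$. Together with (C1) this gives, for some $\delta_1>0$,

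$$
\Sigma=G(\pi)(\hat D+m)+O(h^{\delta_1}).
$$

Since $(\hat D+m)S=e^{-(H+m^2)}$, it follows that $\|\Sigma S\|\lesssim1+h^{\delta_1}/w$. The two kinds of term in the derivative of the trace are then bounded by

$$
\int d^2P\,\|S'\|_1\|\Sigma S\|\,\|\Sigma\|\lesssim\int d^2P\,\frac hw\Big(1+\frac{h^{\delta_1}}w\Big)\lesssim h+h^{\delta_1},
$$

$$
\int d^2P\,\|S\|_1\|\Sigma'\|\,\|S\|\,\|\Sigma\|\lesssim h^{1/4}.
$$

All four contributions vanish as a power of $h$. This proves (18), and hence (6), for $l=3$.
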